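\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\card}{card}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title{Ideals in noncommutative domains of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl and Stafford proved that a finitely generated complex Dedekind domain is simple or commutative. We extend this to right noetherian domains of right Krull dimension one or right global dimension one: either the ring is commutative, or every ideal has an idempotent power. Finite generation and uncountability are replaced by a weaker condition on transcendence degree, with the best possible bound. For noetherian domains of Krull dimension one and countable dimension, we determine exactly which profinite completions occur in the noncommutative case.
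\end{abstract}

\maketitle

\section*{Introduction}

A commutative affine curve has a great many ideals, while its noncommutative analogues tend to have very few. Goodearl and Stafford made this precise for Dedekind domains. If such a domain $R$ is a finitely generated algebra over an uncountable algebraically closed field $k$, then it is simple or commutative \cite[Theorem~1]{GS}. Their proof only requires $\dim_kR<\card k$, and it also shows that a noncommutative hereditary noetherian domain of this size has no proper invertible ideals \cite[Theorem~6]{GS}. It depends on the two-sided theory of hereditary noetherian prime (HNP) rings, and it says nothing about ideals that are not invertible. The aim of this paper is to find the form that the dichotomy takes for arbitrary domains of dimension one and arbitrary ideals, and to show that this form is optimal.

We call a ring \emph{one-dimensional} if it is right noetherian and either its right Krull dimension or its right global dimension is at most one. An HNP ring meets both conditions on both sides, and it is Dedekind precisely when it has no nonzero proper idempotent ideals \cite[Propositions~5.4.5 and~5.6.3]{MR}. In place of a bound on the size of a $k$-algebra $R$, we assume:
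\begin{itemize}
\item[$(*)$] $R\cong A\otimes_Fk$ for an algebra $A$ over a subfield $F\subset k$ with $\trdeg_Fk\ge2$.
\end{itemize}
If $\aleph_0\le\dim_kR<\card k$, then $(*)$ holds with $F$ generated by the structure constants of $R$. But $(*)$ restricts neither $\dim_kR$ nor $\card k$. For instance, it holds for every finitely presented algebra over a field, countable or not, of infinite transcendence degree over its prime field.

\begin{theorem}\label{main}
Let $R$ be a one-dimensional domain over an algebraically closed field $k$, satisfying $(*)$. If $R$ is not commutative, then every nonzero ideal of $R$ has finite codimension and has an idempotent power.

In particular, if $R$ has no nonzero proper idempotent ideals, then $R$ is simple or commutative.
\end{theorem}

No power of a proper invertible ideal is idempotent, so this contains both of the results quoted above. The number $2$ in $(*)$ cannot be lowered, even for Dedekind domains; an example is given in the last section. Nor can idempotent ideals be avoided, as one sees from the idealizer $\mathbb C+xA_1(\mathbb C)$ in the Weyl algebra.

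In Krull dimension one much more can be said. Call an algebra \emph{right sparse} if
\begin{itemize}
\item[(S1)] it has only finitely many simple right modules of each finite dimension, and
\item[(S2)] for each finite dimensional simple right module $V$, there is a bound on the dimensions of the finite dimensional right modules with top $V$.
\end{itemize}
Here the \emph{top} of a module is its largest semisimple factor. An algebra is \emph{sparse} if it is right and left sparse. We use the same terms for \emph{profinite} algebras, meaning inverse limits of finite dimensional algebras, where only modules with open annihilator are considered. The \emph{profinite completion} $\widehat R$ of $R$ is the inverse limit of its finite dimensional factor algebras. For the noncommutative rings of Theorem~\ref{main}, it records all the nonzero ideals and the corresponding factor rings.

\begin{theorem}\label{class}
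Let $k$ be an algebraically closed field.

{\rm(1)} If $R$ is a noncommutative noetherian $k$-domain of right and left Krull dimension one satisfying $(*)$, then $\widehat R$ is sparse.

{\rm(2)} If $k$ is uncountable, then every nonzero sparse profinite $k$-algebra $B$ is isomorphic to $\widehat R$ for such a domain $R$, with $\dim_kR=\aleph_0$. When $B$ is a direct product of block upper triangular matrix algebras, $R$ can be chosen hereditary.
\end{theorem}

The closest earlier result in Krull dimension one is Small's theorem that a finitely generated, prime noetherian complex algebra of this dimension is primitive or satisfies a polynomial identity (PI) \cite[p.~251]{FS}. One might expect that the primitive ones always have a smallest nonzero ideal. For algebras of countable dimension, part~(2) shows that this fails even in the hereditary case (Corollary~\ref{resfin}). HNP rings with infinitely many idempotent ideals were first constructed by Stafford and Warfield \cite{SW1,SW2}; the point here is to obtain algebras of countable dimension over $\mathbb C$ with prescribed finite dimensional factors.

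Our construction does not yield finitely generated algebras, and we have not been able to decide whether finite generation forces a smallest nonzero ideal. A stronger finiteness condition does so for hereditary rings. Recall that $R$ is \emph{homologically smooth} if it has a finite resolution by finitely generated projective $R\otimes_kR^{\rm op}$-modules, as happens when $R\otimes_kR^{\rm op}$ is noetherian of finite global dimension.

\begin{theorem}\label{smooth}
Let $R$ be as in Theorem~{\rm\ref{main}}. If $R$ is right hereditary and homologically smooth, then $R$ is commutative or has a smallest nonzero ideal.
\end{theorem}

\section*{Proof of Theorems 1, 2(1) and 3}

Modules are right modules unless we say otherwise. We begin by using $(*)$ to show that proper factor rings are finite dimensional. The first lemma is a standard test for algebraicity; compare \cite{AS}.

\begin{lemma}\label{test}
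Let $E\subset K$ be fields and let $t\in K$ be transcendental over $E$. If $\phi$ is an endomorphism of an $E$-vector space $M$, then $\phi-t$ is injective on $M\otimes_EK$.

Suppose also that $M$ is a finitely generated module over an $E$-algebra $A$ and that $\phi\in\End_A(M)$. If $\phi-t$ is surjective, then $\phi$ is algebraic over $E$. This applies whenever $M\otimes_EK$ has finite length over $A\otimes_EK$.
\end{lemma}

\begin{proof}
Since $M\otimes K$ is a direct sum of copies of $M\otimes E(t)$, both injectivity and surjectivity can be tested on the latter. Injectivity follows by clearing denominators and comparing degrees. If $\phi-t$ is surjective and $m\in M$, then $p(t)m=(\phi-t)w$ for some $w\in M[t]$ and some nonzero $p\in E[t]$. The map $M[t]\to M$ sending $m't^j$ to $\phi^j(m')$ kills the image of $\phi-t$, and so $p(\phi)m=0$. Apply this to finitely many generators of $M$. Finally, an injective endomorphism of a module of finite length is surjective.
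\end{proof}

We write $\kbar$ for the algebraic closure of $k$. The next two results are stated over arbitrary fields, for use in the last section.

\begin{lemma}\label{cofinite}
Let $E\subset k$ be a field extension that is not algebraic, and let $A$ be an $E$-algebra. Assume that $R=A\otimes_Ek$ is prime and one-dimensional, and that $R\otimes_k\kbar$ is right noetherian. Then $\dim_EA/I<\infty$ for every nonzero ideal $I$ of $A$.
\end{lemma}

\begin{proof}
By faithful flatness, $A$ and $A\otimes_E\overline E$ are right noetherian. Put $B=A/I$ and $M=B^n$, take $\phi\in\End_A(M)\cong M_n(B)$, and choose $t\in k$ transcendental over $E$. Lemma~\ref{test} gives an exact sequence of $R$-modules
\[
0\longrightarrow M\otimes k\xrightarrow{\ \phi-t\ }M\otimes k\longrightarrow N\longrightarrow0,
\]
all killed by $I\otimes k$. We claim that $N=0$.

If $R$ has right Krull dimension at most one, then $R/(I\otimes k)$ is right artinian \cite[Proposition~6.3.11]{MR}, so $M\otimes k$ has finite length and the claim holds. Suppose instead that $R$ is right hereditary. As $R$ is prime, $\Hom_R(M\otimes k,R)=0$. Hence $\Ext^1_R(N,R)$ is the kernel of $\phi^*-t$ acting on
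\[
\Ext^1_R(M\otimes k,R)\cong\Ext^1_A(M,A)\otimes_Ek .
\]
This kernel is zero by Lemma~\ref{test}. A resolution $0\to P_1\to P_0\to N\to0$ by finitely generated projective modules therefore splits. Thus $N$ is projective and is killed by a nonzero ideal, whence $N=0$.

By Lemma~\ref{test}, every $M_n(B)$ is algebraic over $E$. For a finite extension $E'$ of $E$, the algebra $B\otimes_EE'$ embeds in some $M_n(B)$. So $B'=B\otimes_E\overline E$ is algebraic, as well as right noetherian. Regular elements of an algebraic algebra are units. Each prime factor of $B'$ is therefore simple artinian, and so is a matrix algebra over $\overline E$. In $B'$ some finite product of prime ideals is zero, and the successive factors of the resulting chain of ideals are finitely generated modules over these prime factors. Hence $\dim_EB=\dim_{\overline E}B'<\infty$.
\end{proof}

Lemma~\ref{cofinite} uses one transcendental element. The second one in $(*)$ deals with ideals of $R$ that do not meet $A$.

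\begin{proposition}\label{centre}
Let $R=A\otimes_Fk$ be prime and one-dimensional, where $\trdeg_Fk\ge2$, and assume that $R\otimes_k\kbar$ is right noetherian. Let $Q$ be the right Goldie quotient ring of $A$, with centre $Z$.

{\rm(1)} If $Z$ is algebraic over $F$, then every nonzero ideal of $R$ has finite codimension.

{\rm(2)} If $z\in Z$ is transcendental over $F$, then $\dim_{F(z)}Q<\infty$. In particular, $R$ is PI.
\end{proposition}

\begin{proof}
The ring $A$ is prime and right noetherian, so $Q$ exists. Moreover, $Q\otimes_Fk$ is the localization of $R$ at the regular elements of $A$, and so it is prime and right noetherian.

(1) The centre $Z\otimes_Fk$ of $Q\otimes_Fk$ is a domain integral over $k$, hence a field. Therefore $Q\otimes_Fk=Q\otimes_Z(Z\otimes_Fk)$ is simple. If $I$ is a nonzero ideal of $R$, then $I(Q\otimes k)$ is an ideal by \cite[Proposition~2.1.16]{MR}, and so contains $1$. Thus $I\cap A\ne0$, and Lemma~\ref{cofinite} applies with $E=F$.

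(2) Choose $s\in k$ transcendental over $F$ and set $E=F(s)$. Then $k$ is not algebraic over $E$. Consider the homomorphism $A\otimes_FE\to Q$ that is the identity on $A$ and sends $s$ to $z$. Writing $z=ac^{-1}$ with $a,c\in A$, we see that its kernel contains $a\otimes1-c\otimes s\ne0$. By Lemma~\ref{cofinite}, its image $AF(z)$ is finite dimensional over $F(z)$. The image therefore contains the inverses of the regular elements of $A$, and so equals $Q$.
\end{proof}

We now treat the two kinds of one-dimensional ring separately. The next proof combines Fitting's lemma with an idea from \cite[Lemma~1.1]{FS}, which is also used in \cite{GS}: a bound on the codimension of $cR$ gives a polynomial identity.

\begin{proposition}\label{krull}
Let $R$ be a prime right noetherian algebra of right Krull dimension at most one over a field $k$. Assume that $R$ is not PI and that its nonzero ideals have finite codimension. Then $R$ is right sparse, and every ideal of $R$ has an idempotent power.
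\end{proposition}

\begin{proof}
Let $T_d$ be the ideal generated by the values of the standard polynomial $s_{2d}$. It is nonzero, so $\dim_kR/T_d<\infty$. By the Amitsur--Levitzki Theorem, $T_d$ kills every module of dimension at most $d$. This proves (S1).

Let $V$ be a finite dimensional simple module and choose a regular element $c\in\ann V$. The module $R/cR$ has finite length \cite[Lemma~6.3.9]{MR}. Let $d$ be the sum of the dimensions of its finite dimensional composition factors, counted with multiplicity. We claim that $T_d$ kills every finite dimensional module $U$ with top $V$. Such a module is cyclic, so (S2) will follow.

Put $\Rbar=R/\ann U$ and let $\Lambda$ be the subalgebra of $\Rbar$ generated by the image of $c$. There is an idempotent $e\in\Lambda$ with $ec$ nilpotent and $1-e\in c\Lambda$. Now $e\Rbar/ce\Rbar$ is a finite dimensional factor of $R/cR$, and so has dimension at most $d$. Since $c$ acts nilpotently on the left of $e\Rbar$, this left $\Lambda$-module has $d$ generators. Its endomorphism ring is thus a factor of a subring of $M_d(\Lambda)$, and satisfies $s_{2d}$. As $R$ acts on the right by such endomorphisms, $e\Rbar T_d=0$.

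The element $e$ acts as the identity on $V$. Hence, if $u$ generates $U$, then so does $ue$. This makes $U$ a factor of $e\Rbar$ and proves the claim.

Finally, let $I$ be a nonzero ideal. For every $n$, the module $R/I^n$ is a direct sum of modules whose tops are among the finitely many simple $R/I$-modules. By the claim, one finite intersection of ideals $T_d$ lies in all the powers $I^n$. The powers therefore stabilize, and a large one is idempotent.
\end{proof}

\begin{proposition}\label{hered}
Let $R$ be a right hereditary algebra over an algebraically closed field $k$. Assume that $R$ is not PI and that its nonzero ideals have finite codimension. Then any $m$ nonisomorphic finite dimensional simple modules can be numbered $V_1,\dots,V_m$ so that
\[
\Ext^1_R(V_i,V_j)=0\quad\text{whenever } i\ge j .
\]
If an ideal $I$ kills all the $V_i$, then $I^m$ kills every finite dimensional module whose composition factors are among the $V_i$. In particular, every ideal of $R$ has an idempotent power.
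\end{proposition}

\begin{proof}
If no such numbering exists, there is a cycle of nonisomorphic finite dimensional simple modules $W_i$, for $i\in\mathbb Z/l\mathbb Z$ and some $l\ge1$, with $\Ext^1_R(W_i,W_{i+1})\ne0$. Put $W=\bigoplus W_i$, let linear maps act on the right, and set
\[
G_n=\bigoplus_i\Hom_k(W_i,W_{i+n})\subseteq\End_k(W).
\]
The action of $R$ gives a surjection $\rho_0\colon R\to G_0$, with kernel $P$, say. Each $G_n$ is an $R$-bimodule, with Hochschild cohomology $H^p(R,G_n)=\bigoplus_i\Ext^p_R(W_i,W_{i+n})$. Choose a derivation $\rho_1\colon R\to G_1$ all of whose $l$ components represent nonzero classes. Inductively, there are linear maps $\rho_n\colon R\to G_n$ with
\[
\rho_n(xy)-\rho_0(x)\rho_n(y)-\rho_n(x)\rho_0(y)=\sum_{0<j<n}\rho_j(x)\rho_{n-j}(y),
\]
because the right side is a $2$-cocycle and $H^2(R,G_n)=0$. They define a homomorphism $\rho=\sum\rho_nt^n\colon R\to\End_k(W)[[t]]$.

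The $G_0$-bimodule $G_1$ is a sum of $l$ nonisomorphic simple bimodules. The subbimodule $\rho_1(P)$ has nonzero projection to each of them, since an extension of modules over the semisimple ring $R/P$ splits. Thus $\rho_1(P)=G_1$. As $G_1^n=G_n\ne0$, the image of $P^n$ contains a series of order exactly $n$. So $\rho(R)$ is infinite dimensional, and $\rho$ must be injective. This makes $R$ a PI ring, a contradiction.

Now use the numbering. If $V_i$ lies directly above $V_j$ in a composition series and $i>j$, these two factors can be interchanged. Also, a finite dimensional module all of whose composition factors are $V_i$ is semisimple. A finite dimensional module with composition factors among the $V_i$ therefore has a filtration by $m$ semisimple layers, and $I^m$ kills it. Given a nonzero proper ideal $I$, take the $V_i$ to be the simple $R/I$-modules and apply this to $R/I^{m+1}$. We obtain $I^m=I^{m+1}$.
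\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{main}} and~{\rm\ref{class}(1)}]
Suppose that $R=A\otimes_Fk$ is not commutative. Replacing $F$ by its algebraic closure in $k$, we may assume that $F$ is algebraically closed. In the notation of Proposition~\ref{centre}, $Q$ is a noncommutative division ring. By Tsen's Theorem, a division ring that is finite dimensional over a central subfield $F(z)$ is commutative. Hence $Z=F$, and the nonzero ideals of $R$ have finite codimension.

If $R$ were PI, then Posner's Theorem would give $\dim_FQ<\infty$, and so $Q=F$. Thus $R$ is not PI. Theorem~\ref{main} now follows from Propositions~\ref{krull} and~\ref{hered}. For Theorem~\ref{class}(1), apply Proposition~\ref{krull} on both sides.
\end{proof}

The last proof of this section uses the fact that the Euler form of a smooth algebra can be computed by traces, a simple instance of the Riemann--Roch formalism in \cite{Sh}.

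\begin{proof}[Proof of Theorem~{\rm\ref{smooth}}]
Suppose that $R$ is not commutative. As we have just seen, Proposition~\ref{hered} applies. Let $P_\bullet\to R$ be a finite resolution by finitely generated projective modules over $R^e=R\otimes_kR^{\rm op}$. For finite dimensional modules $V$ and $W$, put
\begin{align*}
\chi(V,W)&=\dim_k\Hom_R(V,W)-\dim_k\Ext^1_R(V,W)\\
&=\sum_p(-1)^p\dim_k\Hom_{R^e}\bigl(P_p,\Hom_k(V,W)\bigr).
\end{align*}
Each $P_p$ is given by an idempotent matrix over $R^e$. Viewed in $k$, the $p$-th dimension above is the trace of this idempotent on a direct sum of copies of $\Hom_k(V,W)$. Hence there are elements $x_a,y_a\in R$, independent of $V$ and $W$, such that
\[
\chi(V,W)=\sum_{a=1}^N\tr_V(x_a)\tr_W(y_a)\quad\text{in }k.
\]
So every matrix $(\chi(V_i,V_j))$ has rank at most $N$ over $k$. For nonisomorphic simple modules numbered as in Proposition~\ref{hered}, this matrix is unitriangular. There are therefore only $m\le N$ finite dimensional simple modules.

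If $m=0$, then $R$ is simple. Otherwise let $J$ be the intersection of their annihilators. The nonzero ideal $J^m$ kills $R/I$ for every nonzero ideal $I$, again by Proposition~\ref{hered}.
\end{proof}

\section*{Domains with a prescribed profinite completion}

We now prove Theorem~\ref{class}(2). The model is the description of a ring of integers as the intersection of a number field with its integral adeles. The number field will be replaced by a free skew field, and the local fields by rings of operators on Laurent series. Noetherian orders in free skew fields were obtained in a different way by Cohn and Schofield \cite{CS}.

We first descend to a countable field. By (S1), $B$ has countably many simple modules. Their dimensions $n_1,n_2,\dots$ tend to infinity if the list is infinite. By the profinite Wedderburn--Malcev Theorem, which is the dual of \cite[Theorem~5.4.2]{Mo}, the radical of $B$ is complemented by a closed subalgebra $\prod_lM_{n_l}(k)$. Let $e_l$ be the identity element of the $l$-th factor. If $\overline B$ is the factor of $B$ by an open ideal, then $e_l\overline B$ is zero or is a direct sum of $n_l$ modules whose top is the $l$-th simple module. So (S2) shows that $e_lB$ is finite dimensional. The same holds for $Be_l$, and $B=\prod_{l,m}e_lBe_m$.

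Choose bases of the spaces $e_lBe_m$ that include the matrix units of the $M_{n_l}(k)$. The structure constants lie in a countable algebraically closed field $F\subset k$. Let $C_0$ be the $F$-span of these bases and put $C=\prod_{l,m}e_lC_0e_m$. This is an $F$-algebra which contains $\prod_lM_{n_l}(F)$ and has $C_0$ as an ideal.

In general, put $V_i=e_iC$. In the \emph{triangular case}, where $B$ is a product of block upper triangular algebras, take for $C$ the corresponding product over $F$, and let $V_i$ be the natural module of its $i$-th factor. In either case let $\rho_i\colon C\to\End_F(V_i)$ be the action, with endomorphisms written on the right, and put $\fa_r=\bigcap_{i\le r}\ker\rho_i$. The index $i$ may have a finite or an infinite range. We have:
\begin{itemize}
\item[(a)] each element of $C_0$ kills almost all the $V_i$;
\item[(b)] for each $i$, the idempotent $e_1+\dots+e_m$ acts as the identity on $V_i$ for large $m$;
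\item[(c)] $\bigcap_r\fa_r=0$ and $B\cong\varprojlim\,(C/\fa_r)\otimes_Fk$.
\end{itemize}
These are clear in the triangular case. In general, (a) and (b) hold because $Ce_l$ and $e_iC$ are finite dimensional. Property (c) holds because the annihilator of $\bigoplus_{i\le r}e_iB$ is an open ideal of $B$ contained in $\prod_{l>r}e_lB$.

Let $\Phi=F\langle\xi_1,\xi_2,\dots\rangle$ be the free algebra. An $m\times m$ matrix over $\Phi$ is \emph{full} if it is not the product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix. We need three known facts.
\begin{itemize}
\item[(F1)] Diagonal sums of full matrices are full. The ring $D$ obtained from $\Phi$ by universally inverting all full matrices is a division ring containing $\Phi$ \cite[Chapter~7]{Co}.
\item[(F2)] If $\alpha$ is full, then for every sufficiently large $n$ some homomorphism $\Phi\to M_n(F)$ makes $\alpha$ invertible \cite[Theorem~1.8 and Proposition~1.12]{DM}.
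\item[(F3)] Universal localizations of hereditary rings are hereditary \cite[Theorem~5.3]{BD}. In particular, $D\otimes_FK$ is hereditary for every field $K\supseteq F$.
\end{itemize}
The results cited in (F2) concern homogeneous linear matrices. To reduce to that case, linearize $\alpha$ and multiply its constant term by a new variable $\xi_0$. The image of $\xi_0$ can be taken to be invertible, and then to be $1$.

We next describe the local rings. Let $V$ be a nonzero finite dimensional $F$-space, and put $H=V((u))$ and $L_m=u^mV[[u]]$. Let $\cM$ be the ring of matrices $g=(g_{ab})_{a,b\in\mathbb Z}$ over $\End_F(V)$ such that
\[
\nu(g)=\inf\{b-a: g_{ab}\ne0\}>-\infty .
\]
It acts on the right of $H$ by $(\sum_av_au^a)g=\sum_{a,b}v_ag_{ab}u^b$. We have $\nu(gh)\ge\nu(g)+\nu(h)$, and $\cM$ is complete with respect to $\nu$. For $r\ge0$ put
\[
\cN_r=\{g: L_{-r}g\subseteq L_{r+1}\}=\{g: g_{ab}=0\text{ whenever }a\ge-r\text{ and }b\le r\}.
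\]
Let $\cT$ be the subring of $\cM$ stabilizing both $L_0$ and $L_1$. Its action on $L_0/L_1=V$ is the homomorphism $g\mapsto g_{00}$, with kernel $\cN_0$. Say that $g$ has \emph{period} $N$ if $g_{a+N,b+N}=g_{ab}$ for all $a$ and $b$. Then:
\begin{itemize}
\item[(d)] if $\nu(g)>2r$, then $g\in\cN_r$;
\item[(e)] given $h\in\cM$ and $r$, we have $h\cN_s+\cN_sh\subseteq\cN_r$ for large $s$;
\item[(f)] every coset of $\cN_r$ contains a finitely supported matrix and a periodic matrix. In particular, $\cM/\cN_r$ is countable.
\end{itemize}
The first two are immediate from the definitions. For (f), a matrix has only finitely many nonzero entries in the quadrant $a\ge-r$, $b\le r$. Keeping just these gives a finitely supported representative. For large $N$, its translates by the nonzero multiples of $(N,N)$ miss the quadrant, and adding them gives a periodic representative.

\begin{lemma}\label{baire}
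Given periodic matrices $p_1,p_2,\ldots\in\cM$ and integers $m_1,m_2,\dots$, there are $g_j\in\cM$ with $\nu(g_j-p_j)>m_j$ such that $\alpha(g_1,g_2,\dots)$ is invertible over $\cM$ for every full matrix $\alpha$.
\end{lemma}

\begin{proof}
Let $P$ be the closure of the set of periodic matrices with respect to $\nu$. The product
\[
X=\prod_j\{g\in P:\nu(g-p_j)>m_j\}
\]
is a nonempty, completely metrizable space. There are countably many full matrices. By Baire's Theorem, it suffices to show that the set of points of $X$ at which a given full matrix $\alpha$ is invertible is open and dense. It is open because $\alpha$ involves finitely many variables and $\cM$ is complete.

Any nonempty open subset of $X$ contains a point whose coordinates occurring in $\alpha$ have a common period $N$, and we may take $N$ as large as we please. The matrices of period $N$ are the $F((u^N))$-linear endomorphisms of $H$. They form a matrix algebra of degree $N\dim V$ over $F((u^N))$, on which $\nu$ induces the usual topology. By (F2), for large $N$ the determinant of $\alpha$ is a nonzero polynomial function on tuples from this algebra. It cannot vanish on a nonempty open set, and this proves density.
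\end{proof}

Apply these definitions to each $V_i$, giving $H_i$, $\cM_i$, $\cT_i$ and $\cN_{i,r}$. Define subrings of $\prod_i\cM_i$ by
\[
\cO=\Bigl\{g\in\prod_i\cT_i:\text{ there is }b\in C\text{ with }(g_i)_{00}=\rho_i(b)\text{ for all }i\Bigr\}
\]
and $\cE=\cO+\bigoplus_i\cM_i$. By (c), the rule $g\mapsto b$ defines a surjective homomorphism $\pi\colon\cO\to C$ with kernel $\prod_i\cN_{i,0}$.

From now on we use the topology on the additive group $\cE$ in which the subgroups
\[
\cU_r=\{g\in\cO: g_i\in\cN_{i,r}\text{ for all }i\le r\}\qquad(r\ge1)
\]
form a basis of neighbourhoods of zero. These subgroups are nonzero and have zero intersection. By (e), left and right multiplication by any fixed element of $\cE$ is continuous. By (f), each $\cO/\cU_r$ is countable.

\begin{lemma}\label{embed}
There is an $F$-algebra embedding $D\subset\cE$ such that $D\cap\cO$ is dense in $\cO$.
\end{lemma}

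\begin{proof}
List the full matrices as $\alpha_1,\alpha_2,\dots$. For each $l$, choose a homomorphism $\Phi\to M_{n_l}(F)$ that inverts $\alpha_1,\dots,\alpha_{m(l)}$, with $m(l)\le l$ as large as possible. If there are infinitely many $l$, then $m(l)\to\infty$ by (F1) and (F2). In either case we obtain elements $x_j\in\prod_lM_{n_l}(F)\subseteq C$ such that $\alpha(x_1,x_2,\dots)$ is invertible modulo $C_0$ for every full $\alpha$.

List all the cosets in $\cO$ of all the $\cU_r$ as $y_j+\cU_{r_j}$, for $j\ge1$. By (b), there is an idempotent $f_j\in C_0$ acting as the identity on $V_i$ for $i\le r_j$. Put
\[
b_j=\pi(y_j)f_j+x_j(1-f_j).
\]
Then $b_j-x_j\in C_0$, while $\rho_i(b_j)=\rho_i(\pi(y_j))$ for $i\le r_j$.

For $i\le r_j$, use (f) to choose a periodic $p_{ij}\in\cM_i$ congruent to the $i$-th component of $y_j$ modulo $\cN_{i,r_j}$. For $i>r_j$, let $p_{ij}$ be the diagonal matrix all of whose diagonal entries are $\rho_i(b_j)$. For each fixed $i$, Lemma~\ref{baire} provides elements $z_{ij}\in\cM_i$, with $\nu(z_{ij}-p_{ij})>2r_j$, at which every full matrix is invertible. By (d), the element $z_j=(z_{ij})_i$ lies in $\cO$, satisfies $\pi(z_j)=b_j$, and belongs to $y_j+\cU_{r_j}$. In particular, the $z_j$ are dense in $\cO$.

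Let $\alpha$ be full. Then $\alpha(z_1,z_2,\dots)$ has an inverse $\beta$ over $\prod_i\cM_i$, and we must check that the entries of $\beta$ lie in $\cE$. Choose a matrix $\gamma$ over $C$ that is inverse to $\alpha(b)=\alpha(b_1,b_2,\dots)$ modulo $C_0$. For almost all $i$, two things hold. First, $\rho_i(\gamma)$ is the inverse of $\rho_i(\alpha(b))$, by (a). Second, $i>r_j$ for every $\xi_j$ occurring in $\alpha$.

For such $i$, the $i$-th component of $\alpha(z_1,z_2,\dots)$ is the constant diagonal operator $\rho_i(\alpha(b))$ plus terms with $\nu>0$. So the $i$-th component of $\beta$ is the constant diagonal operator $\rho_i(\gamma)$ plus terms with $\nu>0$. Changing finitely many components therefore turns $\beta$ into a matrix over $\cO$, as required. By (F1), the map $\xi_j\mapsto z_j$ extends to an embedding of $D$ in $\cE$.
\end{proof}

Fix such an embedding and put $S=D\cap\cO$ and $I_r=S\cap\pi^{-1}(\fa_r)$. Since $\pi^{-1}(\fa_r)$ contains $\cU_r$, density gives $S/I_r\cong C/\fa_r$. We call an $S$-module \emph{absolutely simple} if it remains simple under every extension of the field $F$.

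\begin{lemma}\label{order}
The ring $S$ is a right and left order in $D$. Moreover:

{\rm(1)} For $0\ne c\in S$, the modules $S/cS$ and $S/Sc$ have finite length, with absolutely simple composition factors. In particular, $S$ is noetherian.

{\rm(2)} Each $I_r$ is nonzero, and every nonzero ideal of $S$ contains some $I_r$.

{\rm(3)} In the triangular case, $S$ is hereditary.
\end{lemma}

\begin{proof}
By density, every $\cU_s$ contains a nonzero element of $S$; in particular $I_s\neq0$. If $q\in D$, then $q\,\cU_s+\cU_sq\subseteq\cO$ for large $s$. Hence $S$ is an order on both sides. For $0\ne c\in S$, the same inclusion with $q=c^{-1}$ shows that $c\cO$ is open. Also $S\cap c\cO=cS$.

(1) Let $\cJ_s$ be the right ideal of those $g\in\cO$ with $L_{-s}g_i\subseteq L_1$ for all $i\le s$. Write $c^{-1}=h+h'$ with $h\in\cO$ and $h'\in\bigoplus\cM_i$. For large $s$ we have $h'_i=0$ when $i>s$ and $L_0h'_i\subseteq L_{-s}$ when $i\le s$. Then $h'\cJ_s\subseteq\ker\pi$, and so $\cJ_s\subseteq c\cO$. Thus $S/cS$ is a subfactor of $\cO/\cJ_s$, which embeds in
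\[
\bigoplus_{i\le s}\Hom_F(L_{-s}/L_1,\,H_i/L_1).
\]
This is a finite direct sum of copies of the modules $H_i/L_1$, and it suffices to consider those.

On the submodule $L_0/L_1=V_i$, the ring $S$ acts through the whole of $\rho_i(C)$. Its composition factors are absolutely simple because they are finite dimensional and $F$ is algebraically closed. Next, any linear map from a finite dimensional subspace of $H_i/L_0$ into $H_i/L_0$ is induced by a finitely supported matrix with support in $a,b<0$. That matrix lies in $\cN_{i,0}\subseteq\cO$, and any element of $S$ close enough to it induces the same map. So $S$ acts densely on the $F$-space $H_i/L_0$, which is therefore absolutely simple.

The left-handed statement follows by symmetry. Indeed, the transposition $(g_{ab})\mapsto(g_{-b,-a}^{\,\rm T})$ identifies $\cO^{\rm op}\subset\cE^{\rm op}$, with their topology, with the rings built from $C^{\rm op}$ and the dual spaces $V_i^*$.

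(2) Let $I$ be an ideal of $S$ and let $0\ne c\in I$. By density and continuity, the closure $\overline I$ is an ideal of $\cO$ containing $c\cO$. So $\overline I=I+c\cO$ and $\overline I\cap S=I$. Choose $r$ with $\cU_r\subseteq\overline I$.

Consider an element of $\cN_{i,0}$ supported at a single position $(a,b)$, so that $a<0$ or $b>0$. Choose $p<-r$ in the first case and $p>r$ otherwise. The element is a product of three matrices supported at $(a,p)$, $(p,p)$ and $(p,b)$. All three lie in $\cN_{i,0}$, and the middle one lies in $\cU_r$. Hence the element lies in $\overline I$. By (f), $\cN_{i,0}\subseteq\overline I$. Therefore $\overline I$ contains $\cU_r+\sum_{i\le r}\cN_{i,0}=\pi^{-1}(\fa_r)$, and $I\supseteq I_r$.

(3) Here $\cO=\prod\cO_i$, where $\cO_i$ is the stabilizer in $\cM_i$ of a finite chain
\[
0\subset L_1\subset\dots\subset L_0\subset H_i
\]
whose middle part comes from the flag in $V_i$. By (1), it suffices to show that simple $S$-modules have projective dimension at most one. The proof of (1) shows that each simple module has the form $M^+/M$, for consecutive members $M^-\subset M\subset M^+$ of one of these chains. Choose Laurent polynomials $v\in M^+\smallsetminus M$ and $v'\in M\smallsetminus M^-$. The right ideal $\cJ=\{x\in\cO: vx_i\in M\}$ is open, and $J=S\cap\cJ$ satisfies $S/J\cong M^+/M$. We will find a dual basis for $J$.

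Choose linear forms $\phi$ and $\phi'$ on $H_i$, each involving finitely many coefficients, with $\phi(M)=\phi'(M^-)=0$ and $\phi(v)=\phi'(v')=1$. Define $g,h\in\cM_i$ by
\[
wg=\phi(w)v',\qquad wh=\phi'(w)v .
\]
Then $w(gh)=\phi(w)v$. Both $g$ and $gh$ kill $M$ and have image in $M^+$, so they lie in $\cO$. It follows that $g\in\cJ$ and $1-gh\in\cJ$. For $x\in\cJ$, the operator $hx$ kills $M^-$ and has image in $M$. Thus $h\cJ\subseteq\cO$.

Choose $0\ne c\in S$ with $ch\in\cO=S+c\cO$. This gives $q\in D$ with $h-q\in\cO$. Then $q\cJ\subseteq\cO$, and
\[
1-gq=(1-gh)+g(h-q)\in\cJ .
\]
Take $a\in S$ so close to $g$ that $a\in\cJ$ and $1-aq\in\cJ$. Now $a$ and $1-aq$ lie in $D\cap\cJ=J$, and $qJ\subseteq S$. The formula $x=a(qx)+(1-aq)x$, for $x\in J$, is the required dual basis.
\end{proof}

It remains to extend the scalars from $F$ to $k$. For a field $K\supseteq F$, write $S_K=S\otimes_FK$ and $D_K=D\otimes_FK$.

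\begin{lemma}\label{extend}
For every field $K\supseteq F$, the ring $S_K$ is a noetherian domain of right and left Krull dimension at most one. If $S$ is hereditary, then so is $S_K$.
\end{lemma}

\begin{proof}
Two nonzero elements of $D_K$ lie in $D\otimes_F\Gamma$ for a finitely generated subalgebra $\Gamma$ of $K$. By the Nullstellensatz, some homomorphism $\Gamma\to F$ maps both to nonzero elements of $D$. Hence $D_K$ is a domain. The rings $S_K$ and $D_K$ are noetherian when the field $K$ is finitely generated over $F$, and so they are Ore domains for all $K$. By the dual basis lemma, projective one-sided ideals of an Ore domain are finitely generated. So (F3) shows that $D_K$ is a hereditary noetherian domain. Its finitely generated torsion modules therefore have finite length \cite[Proposition~5.4.5]{MR}.

Call $K$ \emph{good} if all finitely generated torsion $S_K$-modules have finite length. The field $F$ is good by Lemma~\ref{order}(1). We first prove:
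\begin{itemize}
\item[$(\dagger)$] If $K$ is good, $X$ is a finitely generated torsion $S_K$-module and $L\supseteq K$ is a field, then $X\otimes_KL$ has finite length over $S_L$.
\end{itemize}
We may assume that $X$ is simple. If $X$ has nonzero $S$-torsion, then it contains an absolutely simple $S$-module $Y$. In that case $X\cong Y\otimes_FK$, and $X\otimes_KL$ is simple. Otherwise $X$ is torsionfree over $S$. As an $S_K$-module, every subfactor of $X\otimes_KL$ is a direct sum of copies of $X$, and so it too is torsionfree over $S$. Strict inclusions between submodules of $X\otimes_KL$ thus remain strict after applying $-\otimes_SD$. The result is a finitely generated torsion $D_L$-module, which has finite length. This proves $(\dagger)$.

Suppose next that $K$ is good and finitely generated over $F$, and put $A=S_K$. We show that the rational function field $K(t)$ is good. Let $J_1\supseteq J_2\supseteq\cdots$ be right ideals of $A[t]$, all containing a fixed nonzero element. Their extensions to the principal ideal domain $Q(A)[t]$ stabilize, where $Q(A)$ is the quotient division ring. So $J_n/J_{n+1}$ is a torsion $A$-module for large $n$. The right ideals of $A$ formed by their leading coefficients also stabilize, since $K$ is good. These right ideals are finitely generated. For each large $n$, every element of $J_n$ is therefore congruent modulo $J_{n+1}$ to one of bounded degree, and so $J_n/J_{n+1}$ is finitely generated over $A$.

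By $(\dagger)$ and Lemma~\ref{test}, multiplication by $t$ on $J_n/J_{n+1}$ is algebraic over $K$. Hence the chain stabilizes after inverting the nonzero elements of $K[t]$. Thus the factor of $S_{K(t)}$ by any nonzero right ideal is artinian, and $K(t)$ is good.

A finite extension $K'$ of $K$ is also good. Indeed, for $0\neq c\in S_{K'}$, a comparison of ranks shows that $S_{K'}/cS_{K'}$ is a finitely generated torsion $S_K$-module. So all finitely generated extensions of $F$ are good. For an arbitrary field $L$, each nonzero $c\in S_L$ lies in $S_K$ for some finitely generated subfield $K$, and then $S_L/cS_L$ has finite length by $(\dagger)$. Together with the same argument on the left, this proves the first assertion.

Now assume that $S$ is hereditary, and let $J$ be a right ideal of $S_K$. The module $JD_K$ is projective over the Ore localization $D_K$, and so it is flat over $S_K$. The factor $JD_K/J$ is torsion over $S$. It is therefore a directed union of modules of finite length with composition factors $Y\otimes_FK$, for simple $S$-modules $Y$. So it has flat dimension at most one, and $J$ is flat. Since $S_K$ is noetherian, $J$ is projective. The same holds for left ideals.
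\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{class}(2)}]
Put $R=S\otimes_Fk$. As $F$ and $S$ are countable, $R$ has countable dimension and satisfies $(*)$. The ring $S$ contains the free algebra $\Phi$, so it is not PI. Consequently every ideal of finite codimension in $R$ meets $S$ nontrivially, and contains some $I_r\otimes k$ by Lemma~\ref{order}(2). Using (c), we obtain
\[
\widehat R=\varprojlim\,(S/I_r)\otimes_Fk\cong\varprojlim\,(C/\fa_r)\otimes_Fk\cong B .
\]
The ideal $I_1\otimes k$ is nonzero and proper, so $R$ is not a division ring. The remaining assertions follow from Lemmas~\ref{order}(3) and~\ref{extend}.
\end{proof}

\begin{corollary}\label{resfin}
Over any uncountable algebraically closed field there is a primitive, hereditary noetherian domain of countable dimension with exactly one simple module of each finite dimension $n\ge1$. Its maximal ideals have zero intersection.
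\end{corollary}

\begin{proof}
Take $B=\prod_{n\ge1}M_n(k)$. The intersection of the maximal ideals of $R$ has infinite codimension. So does the annihilator of the infinite dimensional simple module $(H_1/L_0)\otimes_Fk$. Both are zero by Theorem~\ref{main}.
\end{proof}

In this ring the zero ideal is primitive but not locally closed, so the Dixmier--Moeglin equivalence fails. The well-known counterexamples in \cite{Lo} and \cite{BLLM} are finitely generated, but have larger Krull dimension.

\section*{The hypotheses on the base field}

Propositions~\ref{centre} and~\ref{krull} do not require $k$ to be algebraically closed or $R$ to be a domain. They give the following extension of \cite[Theorem~9]{GS}, which concerns invertible ideals in HNP rings with $\dim_kR<\card k$.

\begin{theorem}\label{anyfield}
Let $R$ be a prime algebra of right Krull dimension at most one over a field $k$. Assume that $(*)$ holds and that $R\otimes_k\kbar$ is right noetherian. If $R$ is not PI, then $R$ is right sparse, and every nonzero ideal has finite codimension and an idempotent power. In particular, a Dedekind prime ring satisfying these hypotheses is simple or PI.
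\end{theorem}

\begin{proof}
The ring $R$ is right noetherian by faithful flatness. If it is not PI, then we are in case (1) of Proposition~\ref{centre}, and Proposition~\ref{krull} applies.
\end{proof}

Theorem~\ref{main} is false if $(*)$ is weakened to $\trdeg_Fk\ge1$. Let $F$ be algebraically closed, let $q\in F$ be a primitive $n$-th root of unity with $n\ge2$, and let $\Delta$ be the quotient division ring of the quantum plane $F_q[x,y]$. Its centre is $Z=F(x^n,y^n)$. Put $k=\overline{F(s)}$, with $s$ an indeterminate, and $R=\Delta\otimes_Fk$. Then $R$ is a localization of $k_q[x,y]$, and hence a noncommutative domain. It is Azumaya over $Z\otimes_Fk$. This centre is a localization of $k[x^n,y^n]$, so it is a normal noetherian domain. It is also integral over the principal ideal domain $Z\otimes_FF(s)$, in which $s-x^n$ is a nonzero nonunit. The centre is therefore a Dedekind domain that is not a field. Thus $R$ is a Dedekind domain which is neither simple nor commutative.

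The hypothesis on $R\otimes_k\kbar$ in Theorem~\ref{anyfield} cannot be omitted, as the examples at the end of \cite{GS} show. For finitely generated Dedekind prime rings, the issue is one about division algebras. All such $k$-algebras are simple or PI if and only if every division ring that is finitely generated as a $k$-algebra is finite dimensional. One implication follows from \cite[Theorem~2]{GS}, and the other from considering polynomial rings over division rings. The division ring announced in \cite{OA} shows that these conditions fail for some countable field. For uncountable fields they amount to the Kurosh problem for division algebras, which the methods of this paper do not settle.

\end{document}
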